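\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{prethm}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Hyperbolicity of the Cyclic Splitting Complex]{A Short Proof of the Hyperbolicity of the Cyclic Splitting Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mann's theorem that the cyclic splitting complex of $F_n$ is hyperbolic, by using surgery to shorten loops. The hyperbolicity of the free splitting complex is not assumed, and follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Masur and Minsky \cite{MM} proved that the curve complex of a surface is Gromov hyperbolic. Their theorem has several counterparts for $Out(F_n)$. Bestvina and Feighn \cite{BF} proved one for the free factor complex. Another concerns the \emph{free splitting complex} $FS_n$, which records when one-edge free splittings of $F_n$ have a common refinement.

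\begin{prethm}[Handel--Mosher \cite{HM}]
$FS_n$ is hyperbolic.
\end{prethm}

Shorter proofs were found by Hilion and Horbez \cite{HH} and by Bestvina and Feighn \cite[Appendix]{BFsub}. Kapovich and Rafi \cite{KR} gave a criterion which transfers hyperbolicity from $FS_n$ to other graphs.

\subsection*{The Cyclic Splitting Complex}
Mann's complex $FZ_n$ is obtained from $FS_n$ by also joining two free splittings whenever they fold to the same $\Z$-splitting.

\begin{prethm}[Mann \cite{Mann}]
For every $n\geq 2$, the cyclic splitting complex $FZ_n$ is hyperbolic.
\end{prethm}

Mann's proof, which Horbez \cite{Horbez} adapted to free products, uses the Handel--Mosher theorem, their theorem that folding paths are unparametrized quasi-geodesics, the Kapovich--Rafi criterion, and a case analysis of folding paths. The proof below uses none of these. Beyond Bass--Serre theory, we quote only that a linear isoperimetric inequality implies hyperbolicity, and that nested partitions correspond to compatible splittings.

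The idea is to surger all the vertices of a loop toward one fixed splitting. Two adjacent vertices cannot travel far without acquiring a common descendant. So a stretch of the loop that has traveled far can be crossed in half as many steps, and this produces a shortcut.

Much of this has precedent. The surgery is Hatcher's sphere surgery \cite{Hatcher}, written in terms of partitions of $\partial F_n$; compare \cite{Gadgil}, and \cite{Gultepe} for the tori that represent cyclic splittings. The choice of a surgery that suits a whole finite family comes from Hensel, Osajda and Przytycki \cite{HOP}. The closest earlier argument is that of \cite{HH}, which follows \cite{HM}: common descendants, a complexity that forces them to appear, and their use in contracting paths are all taken from there (see also \cite{BFsub}). What we add is a one-step surgery which turns a cyclic splitting into a free one, a short proof of Lemma~\ref{merge}, and a shortcut argument which replaces both the Masur--Minsky axioms and the Kapovich--Rafi criterion.

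\section{A Hyperbolicity Condition for Graphs}

Graphs have edges of length $1$ and need not be locally finite. We use Gromov's isoperimetric criterion in the following form.

\begin{thm}[{\cite[Theorem III.H.2.9]{BH}}]\label{iso}
Attach a $2$-cell to a connected graph $\Gamma$ along every loop of length at most $\ell$. If every loop of length $L$ then bounds a disk diagram with at most $L$ cells, then $\Gamma$ is $\delta$-hyperbolic, with $\delta$ depending only on $\ell$.
\end{thm}

An edge path is an \emph{$N$-local geodesic} if its subpaths of length at most $N$ are geodesics.

\begin{lemma}\label{dehn}
A connected graph with no periodic bi-infinite $N$-local geodesic is $\delta$-hyperbolic, with $\delta$ depending only on $N$.
\end{lemma}

\begin{proof}
This is Dehn's algorithm, with $\ell=2N$. A loop of length less than $N$ bounds one cell. Any other loop, read cyclically, has a non-geodesic subpath of length at most $N$. Replacing this subpath by a geodesic shortens the loop at the cost of one cell. Induct on length and apply Theorem~\ref{iso}.
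\end{proof}

\section{Splittings and Walls}

Let $F=F_n$ with $n\ge2$. A \emph{splitting} is a minimal action of $F$, without inversions, on a simplicial tree other than a point, up to equivariant homeomorphism. It is \emph{free} if the edge stabilizers $G_e$ are trivial, \emph{cyclic} if they are infinite cyclic, and \emph{$k$-edge} if there are $k$ orbits of edges. Splittings are \emph{compatible} if they are collapses of a common splitting, called a \emph{refinement}. Recall that the vertex stabilizers of a free splitting are free factors of $F$, possibly trivial, and that their ranks, one for each orbit, sum to at most $n$. A free splitting refines at most $3n-3$ one-edge splittings.

Let $\partial F$ be the space of ends of a Cayley tree $R$ of $F$. Let $\Omega\subset\partial F$ be the dense invariant set of ends with trivial stabilizer. Complements will be taken in $\Omega$ and closures in $\partial F$.

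A \emph{wall} is a partition of $\Omega$ into two nonempty \emph{sides} $H$ and $H^c$. We name a wall by either side. It \emph{cuts} a set that meets both of its sides. Two walls \emph{cross} if each cuts both sides of the other, and otherwise they are \emph{nested}. Thus two walls are nested exactly when a side of one is contained in a side of the other.

Let $e$ be an edge of a splitting $T$, with $G_e$ trivial or cyclic, and fix a vertex $p\in T$. Partition $F=U\sqcup U^*$ according to the side of $e$ on which $gp$ lies. The edges of $R$ from $U$ to $U^*$ form finitely many $G_e$-orbits, so they lie in a $G_e$-invariant subtree $L_e\subset R$ with finite quotient. A ray toward a point of $\Omega$ eventually leaves $L_e$, and then stays in $U$ or in $U^*$. Both cases occur, since $e$ lies on the axis of a hyperbolic element. This defines the \emph{wall $H$ of $e$}, which does not depend on $p$. The walls so obtained from one tree are pairwise nested. We note two further properties.

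\begin{enumerate}
\item[(W1)] The set $\overline H\cap\overline{H^c}$ consists of ends of $L_e$. If $G_e=1$, then $\overline H$ is therefore clopen, and by north--south dynamics $H$ has trivial stabilizer. If $G_e\cong\Z$, then $\overline H\cap\overline{H^c}$ is the pair of fixed points of $G_e$, so the stabilizer of $H$ is infinite cyclic with these fixed points.
\item[(W2)] Only finitely many walls of a one-edge free or cyclic splitting cross a given wall of a free splitting. Indeed, walls whose subtrees are disjoint are nested, and only finitely many translates of $L_e$ meet a finite tree.
\end{enumerate}

The following is the standard passage from walls back to trees. It rests on Dunwoody's construction \cite{Dunwoody}.

\begin{thm}[{Scott--Swarup \cite[Section 2]{SS}}]\label{dict}
\leavevmode
\begin{enumerate}
\item If a wall is the trace on $\Omega$ of a clopen partition of $\partial F$, and is nested with all its translates, then it is a wall of exactly one one-edge free splitting.
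\item A set of $k$ one-edge splittings, each free or cyclic, has a common $k$-edge refinement if and only if their walls are pairwise nested.
\end{enumerate}
\end{thm}

Scott and Swarup work with the sets $U$. Where we require $H\cap H'=\emptyset$, they require that $U\cap U'$ stay a bounded distance from $L_e$. These conditions agree. A ray toward a point of $H\cap H'$ eventually lies in $U\cap U'$ and goes arbitrarily far from $L_e$. Conversely, by cocompactness every vertex of $U'$ is uniformly close to the root of a half-tree of $R$ contained in $U'$. So if $U\cap U'$ has a vertex far enough from $L_e$, it contains a half-tree, and then $H\cap H'\neq\emptyset$.

We will repeatedly use a familiar fact from the theory of cuts (compare \cite{DK}).

\begin{lemma}\label{corner}
Suppose $H$ crosses each of the walls $B_1,\dots,B_k$, and the wall $K$ is nested with $H,B_1,\dots,B_k$. A side of $K$ that is not cut by $H$ is cut by no $B_i$. In particular, $K$ is nested with every wall that is a Boolean combination of $H,B_1,\dots,B_k$.
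\end{lemma}

\begin{proof}
Name the sides so that $K\subseteq H$. If $B_i$ cut $K$, nestedness would force a side of $B_i$ to lie in $K$, hence in $H$. But $B_i$ crosses $H$.
\end{proof}

\section{Surgery Sequences}

Fix once and for all a one-edge free splitting $\Sigma$ and a wall $B$ of $\Sigma$.

\subsection*{One surgery}
Let $\cS$ be a finite set of one-edge free or cyclic splittings, not all compatible with $\Sigma$. Consider the sides of those walls of members of $\cS$ which cross $B$. By Theorem~\ref{dict} and (W2), they form a nonempty finite set. Choose one, $H$, that is minimal under inclusion. Say it belongs to $Y\in\cS$, and let $w$ generate its stabilizer.

If $Y$ is free, so that $w=1$, the \emph{pieces} of $H$ are $H\cap B$ and $H\cap B^c$.

If $Y$ is cyclic, let $w^+$ and $w^-$ be the attracting and repelling points of $w$, and name the sides of $B$ so that $w^-\notin\overline B$. In this case $H$ has the single \emph{piece}
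\[
A=H\cap(B\setminus wB).
\]
Any two of the sets $w^kB$ are nested, and their closures miss $w^-$, so they are disjoint or one contains the other. By north--south dynamics there are two possibilities. If $w^+\notin\overline B$, they are pairwise disjoint and $A=H\cap B$. If $w^+\in\overline B$, then $wB\subset B$ and the sets $w^k(B\setminus wB)$ partition $\Omega$. Either way $A$ is nonempty and the sets $w^kA$ are pairwise disjoint. Moreover, the clopen set $\overline B\setminus w\overline B$ misses $w^\pm$.

By (W1), then, every piece is the trace of a clopen set, whether $Y$ is free or cyclic.

\begin{lemma}\label{surgery}
Let $X\in\cS$ be compatible with $Y$, allowing $X=Y$.
\begin{enumerate}
\item Every wall of $X$ has a side which is cut neither by $H$ nor by any piece.
\item Each piece is a wall of a one-edge free splitting, called a \emph{child} of $Y$. The children are compatible with each other and with $X$.
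\item If $Y$ is free, each piece crosses fewer walls of $\Sigma$ than $H$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
The wall $H=wH$ crosses $B$ and $wB$, and the pieces are Boolean combinations of these three walls, so Lemma~\ref{corner} is available. Also, minimality of $H$, applied to $K$ and $w^{-1}K$, gives:
\begin{itemize}
\item[$(*)$] if $K\subsetneq H$ is a side of a wall of a member of $\cS$, then $K$ is nested with $B$ and $wB$.
\end{itemize}

(1) The wall has a side $K$ with $K\subseteq H^c$ or $K\subsetneq H$. In the first case $K$ misses $H$ and its pieces. In the second, apply $(*)$ and Lemma~\ref{corner}.

(2) By (1) and Theorem~\ref{dict}, it is enough to show that $A$ and $gA'$ are nested for all pieces $A,A'$ and all $g\in F$. If $gH=H$ or $gH\cap H=\emptyset$, they are equal or disjoint. Otherwise, after possibly exchanging $A$ with $A'$ and inverting $g$, a side of $gH$ is properly contained in $H$. By $(*)$, the walls $B$ and $wB$ are nested with $gH$. They are also nested with $gB$ and $gwB$, as all four are walls of $\Sigma$. By Lemma~\ref{corner} they are nested with $gA'$. So is $H$, by (1) applied to $g^{-1}H$. A second use of Lemma~\ref{corner} shows that $gA'$ is nested with $A$.

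(3) A wall of $\Sigma$ which is nested with $H$ is nested with the pieces, by Lemma~\ref{corner}. The wall $B$ crosses $H$ and neither piece.
\end{proof}

\subsection*{Descendants}
Start with a finite set $\cS_0$. As long as some member of $\cS_t$ is not compatible with $\Sigma$, choose $H$ and $Y$ as above for $\cS=\cS_t$, and form $\cS_{t+1}$ by replacing $Y$ with its children. This is a \emph{surgery sequence}.

The sequence terminates. Children are free, so only finitely many steps replace a cyclic splitting. By Lemma~\ref{surgery}(3), every other step decreases $\sum 3^{i(X)}$. Here the sum is over the free members $X$ of $\cS_t$, and $i(X)$ is the number of walls of $\Sigma$ crossing a given wall of $X$.

A subset $\cQ_s\subseteq\cS_s$ determines subsets $\cQ_t\subseteq\cS_t$ for $t\geq s$: at each step, replace $Y$ with its children if $Y$ is present, and otherwise do nothing. The members of $\cQ_t$ are the \emph{descendants} of $\cQ_s$ at time $t$. Taking descendants commutes with unions. In particular, two splittings that have a common descendant at one time have one at all later times.

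\section{The Cyclic Splitting Complex $FZ_n$}

Let $X$ be a one-edge free splitting, $e$ an edge of $X$, and $w\neq1$ an element fixing an endpoint of $e$. Identify $ge$ with $gw^ke$ for all $g\in F$ and $k\in\Z$. If the resulting action has no global fixed point, it is a one-edge cyclic splitting $Z$, called an \emph{edge fold} of $X$. On graphs of groups this is one of the moves
\[
G_1\ast G_2\ \longrightarrow\ G_1\ast_{\langle w\rangle}\bigl(\langle w\rangle\ast G_2\bigr),
\qquad
G_1\ast_{\{1\}}\ \longrightarrow\ \bigl(G_1\ast\langle t^{-1}wt\rangle\bigr)\ast_{\langle w\rangle},
\]
where $w\in G_1$ and $t$ is the stable letter.

Folding only half of $e$ gives a common refinement of $X$ and $Z$, which we call a \emph{half-fold}. Its graph of groups has two edges, with groups $\langle w\rangle$ and $1$, meeting at a valence two vertex with group $\langle w\rangle$. Conversely, any graph of groups of this shape exhibits its cyclic collapse as an edge fold of its free collapse.

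Following \cite{Mann}, take the one-edge free splittings as the vertices of $FZ_n$, and join two of them if they are compatible or have an edge fold in common. The complex $FZ_n$ is the flag complex on this graph, and distances are measured in the graph.

It is convenient to make the cyclic splittings into vertices. Let $\Gamma_n$ be the graph on the one-edge free splittings and their edge folds, in which two vertices are joined if they are compatible and at least one is free. We compare the two graphs by an unfolding argument, similar to the one in the proof of \cite[Proposition 2]{Mann}.

\begin{lemma}\label{unfold}
Let $Z$ be an edge fold of some one-edge free splitting, and let $Y$ be a one-edge free splitting compatible with $Z$. Then $Z$ is an edge fold of a splitting compatible with $Y$.
\end{lemma}

\begin{proof}
The two moves above show that $Z$ has an edge $e$ with an endpoint $v$ such that $G_v=G_e\ast Q$, and every edge at $v$ outside the orbit $G_ve$ has stabilizer conjugate in $G_v$ into $Q$. In the two-edge refinement of $Y$ and $Z$, let $\hat v$ be the endpoint of $e$ lying over $v$. Then $G_e\leq G_{\hat v}\leq G_v$. By the Kurosh subgroup theorem, $G_{\hat v}=G_e\ast Q'$, where each group $G_{\hat v}\cap gQg^{-1}$ with $g\in G_v$ is conjugate in $G_{\hat v}$ into $Q'$. Hence so is the stabilizer of every edge at $\hat v$ outside $G_{\hat v}e$.

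In the graph of groups we may therefore blow $\hat v$ up to the splitting $G_e\ast Q'$, attaching this end of $e$ to the vertex $G_e$ and all other ends of edges to the vertex $Q'$. Collapsing the edge of $Y$ now leaves a half-fold. So the new edge defines a free splitting which is compatible with $Y$ and has $Z$ as an edge fold.
\end{proof}

\begin{prop}\label{qi}
The inclusion of vertex sets is a quasi-isometry $FZ_n\to\Gamma_n$.
\end{prop}

\begin{proof}
A splitting is compatible with its edge folds. So the image is $1$-dense, and $d_{\Gamma_n}\leq 2d_{FZ_n}$. By Lemma~\ref{unfold}, two neighbors of a cyclic vertex of $\Gamma_n$ are at distance at most $3$ in $FZ_n$. So $d_{FZ_n}\leq\frac32 d_{\Gamma_n}$.
\end{proof}

\section{Hyperbolicity of $FZ_n$}

We need just two features of $\Gamma_n$. Call a graph $\Gamma$ \emph{admissible} if
\begin{itemize}
\item its vertices are all the one-edge free splittings of $F$ together with some set of one-edge cyclic splittings, and
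\item adjacent vertices are compatible, and distinct compatible vertices are adjacent whenever one of them is free.
\end{itemize}
By Proposition~\ref{qi}, Mann's theorem follows from the next one.

\begin{thm}\label{main}
Every admissible graph $\Gamma$ is connected and $\delta$-hyperbolic, with $\delta$ depending only on $n$.
\end{thm}

Fix $\Gamma$, and a surgery sequence starting from a finite set $\cS_0$ of its vertices. Call a set of vertices of diameter at most $1$ a \emph{clique}. Lemma~\ref{surgery}(2) gives:
\begin{equation}\label{clique}
\text{if $\cQ_t\subseteq\cS_t$ is a clique, then so is $\cQ_t\cup\cQ_{t+1}$.}
\end{equation}
The last descendants of any vertex are within distance $1$ of $\Sigma$, so $\Gamma$ is connected. Put $M=6n^2$.

\begin{lemma}\label{merge}
Suppose $X,X'\in\cS_s$ are adjacent and have no common descendant at time $t\geq s$. Then every descendant of $X$ up to time $t$ is within distance $M$ of $X$.
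\end{lemma}

\begin{proof}
Color the descendants of $X$ red and those of $X'$ blue, and color their walls likewise. At each time up to $t$ no splitting has both colors, so each step affects at most one color. By \eqref{clique}, the colored splittings at two consecutive times form a clique.

A cyclic colored splitting can only be $X$ or $X'$. So, up to and including the first time $s'$ at which all colored splittings are free, they all stay within distance $2$ of $X$. We may assume that such a time $s'\leq t$ exists.

For $s'\leq u\leq t$, take the common refinement of the colored splittings at time $u$ and collapse its blue edges. The result is a free splitting. Let $V_u$ be the $F$-set of those of its vertices to which blue edges collapse. A blue wall is nested with each red wall and differs from it, so it cuts exactly one side; we say it \emph{lies in} that side. Two blue walls represent the same point of $V_u$ exactly when they lie in the same side of every red wall.

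\smallskip
\emph{Step 1. There is an equivariant surjection $V_{u+1}\to V_u$ taking the point represented by a blue wall to the point represented by that same wall, or by the wall of which it is a piece.}

Suppose the surgered wall $H$ is blue. By Lemma~\ref{surgery}(1), its pieces lie in the same side of each red wall as $H$ does, so $V_{u+1}=V_u$.

Suppose $H$ is red, with pieces $A_1,A_2$. The blue walls do not change, and we must check that two of them lying in opposite sides of $H$ are still separated afterwards. By Lemma~\ref{surgery}(1), every blue wall has a side contained in one of $H^c,A_1,A_2$, and hence lies in that set. So one of our two walls lies in $H^c$ and the other in some $A_i$. The red wall $A_i$ separates them.

\smallskip
\emph{Step 2. The times $s',\dots,t$ split into at most $3n^2-3$ intervals, within each of which these maps are bijections.}

The number of orbits in $V_u$ is between $1$ and $3n-3$. The ranks of their stabilizers have sum between $0$ and $n$. If $V_{u+1}\to V_u$ is not injective, then either $V_{u+1}$ has more orbits than $V_u$, or it has the same number and some stabilizer is a proper subgroup of the stabilizer of its image. In the second case the sum of ranks drops, since all these stabilizers are free factors. So the pair (number of orbits, minus the sum of ranks) increases lexicographically, and it has at most $(3n-3)(n+1)$ values.

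\smallskip
\emph{Step 3. If $u\leq u'$ belong to one interval, then every blue splitting at time $u$ is compatible with every red splitting at time $u'$.}

Let $K$ be a blue wall at time $u$. A surgered wall of a free splitting is the union of its two pieces. So $K$ is a Boolean combination of blue walls $K_1,\dots,K_k$ at time $u'$, obtained from $K$ by repeatedly taking pieces. Under $V_{u'}\to V_u$, each $K_i$ maps to the point represented by $K$. This map is injective, so the $K_i$ all lie in the same side of any given red wall at time $u'$. The other side of that wall is cut by no $K_i$, and hence is not cut by $K$. Now apply Theorem~\ref{dict}.

\smallskip
To finish, suppose the blue splittings at the start of the $j$th interval are within $2j$ of $X$, as is true for $j=1$. By Step 3, the red splittings throughout that interval are within $2j+1$ of $X$. By \eqref{clique}, the blue splittings at the start of the next interval are within $2j+2$. By induction and Step 2, every red splitting is within $2(3n^2-3)+1\leq M$ of $X$.
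\end{proof}

For $X\in\cS_0$, let $m_t(X)$ be the greatest distance from $X$ to one of its descendants at times $0,\dots,t$. Then $m_0(X)=0$, and \eqref{clique} gives
\begin{equation}\label{lip}
m_{t+1}(X)\leq m_t(X)+1,\qquad |m_t(X)-m_t(X')|\leq2\ \text{ for adjacent $X,X'\in\cS_0$.}
\end{equation}

\begin{lemma}\label{halve}
Let $X',X,X''\in\cS_0$ be consecutive vertices of an edge path. If $m_t(X)>2M+2$, then $X'$ and $X''$ have a common descendant at time $t$.
\end{lemma}

\begin{proof}
Let $s\le t$ be the first time with $m_s(X)=M+1$. By Lemma~\ref{merge}, at time $s$ the vertex $X$ shares a descendant $Y'$ with $X'$ and a descendant $Y''$ with $X''$. These are equal or adjacent. Suppose they have no common descendant at time $t$. By Lemma~\ref{merge} again, the descendants of $Y'$ up to time $t$ stay within $M$ of $Y'$, hence within $2M+1$ of $X$. At each time they belong to the clique of descendants of $X$. So $m_t(X)\leq 2M+2$, a contradiction.
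\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $C=10M+25$ and $N=4C+4$. By Lemma~\ref{dehn}, it suffices to rule out a periodic $N$-local geodesic $(X_j)_{j\in\Z}$. Given one, let $\cS_0$ be its finite set of vertices.

One of $X_0,X_N$ is at distance at least $N/2$ from $\Sigma$, while its last descendants are within $1$ of $\Sigma$. So by \eqref{lip} there is a time $t$ with $\max_j m_t(X_j)=C$. Write $m(j)=m_t(X_j)$, and shift the indices so that $m(0)=C$.

Let $a<0<b$ be the even integers closest to $0$ such that
\[
|a|>2m(a)\qquad\text{and}\qquad b>2m(b).
\]
Since $m\leq C$, both $|a|$ and $b$ are at most $2C+2$. Hence $b-a\leq N$, and $d(X_a,X_b)=b-a$.

For even $j$ strictly between $a$ and $b$ we have $|j|\leq 2m(j)$. Then \eqref{lip} gives $m(j)\geq C-2|j|\geq C-4m(j)$, so $m(j)\geq 2M+5$. By \eqref{lip} again, $m(j)>2M+2$ for every odd $j$ between $a$ and $b$. For each such odd $j$, Lemma~\ref{halve} provides a common descendant $Y_j$ of $X_{j-1}$ and $X_{j+1}$ at time $t$.

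There are $(b-a)/2$ vertices $Y_j$. Consecutive ones, $Y_j$ and $Y_{j+2}$, are both descendants of $X_{j+1}$ at time $t$, so they are at distance at most $1$. The first is within $m(a)$ of $X_a$, and the last is within $m(b)$ of $X_b$. Therefore
\[
d(X_a,X_b)\leq m(a)+\frac{b-a}{2}+m(b)<b-a,
\]
a contradiction.
\end{proof}

\section{Other Definitions}

Theorem~\ref{main} applies directly to other graphs in the literature. With no cyclic vertices, it is the Handel--Mosher theorem for $FS_n$. With all one-edge cyclic splittings as vertices and all compatible pairs as edges, it gives the hyperbolicity of the version of the cyclic splitting graph called $C_n$ in \cite{Mann}. Keeping only those cyclic splittings whose edge groups are maximal cyclic gives the graph $FZ_n^{max}$ of \cite{Horbez}.

\section*{Remark}

The arguments of \cite{HM} and \cite{HH} also show that folding paths and surgery paths, respectively, are unparametrized quasi-geodesics. We have neither used nor reproved these statements.

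\end{document}
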